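\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cl}{\overline\Omega}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dy}{\,\mathrm dy}
\DeclareMathOperator{\dv}{div}
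\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Infinitely many solutions for critical double phase problems]{A priori bounds and infinitely many solutions for double phase problems with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that double phase problems with critical growth have solutions of arbitrarily large energy for all positive values of the parameters. The exponents may be variable, and the domain is any bounded Lipschitz domain. We assume that the growth of the perturbation exceeds an explicit threshold and that a geometric condition holds where the two phases meet. Earlier results gave finitely many solutions of positive energy for fixed parameters. The main step is a uniform bound for possibly sign-changing solutions at every energy level, which extends the theorems of Devillanova--Solimini and Cao--Peng--Yan to quasilinear operators without scale invariance. The results are new also for the $p(x)$-Laplacian and the $(p,q)$-Laplacian. For the latter we show that the additional threshold caused by the second exponent is sharp.
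\end{abstract}

\maketitle

\section{Introduction}

We study the problem
\begin{equation}\label{P}
\begin{cases}
-M\left(\int_\Omega\cA(x,\nabla u)\dx\right)\dv A(x,\nabla u)=\lambda f(x,u)+\theta B(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega
\end{cases}
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\R^N$. Here
\[
\cA(x,\xi):=\frac{|\xi|^{p(x)}}{p(x)}+a(x)\frac{|\xi|^{q(x)}}{q(x)},\qquad A:=\nabla_\xi\cA,
\]
with $a\ge0$ and $1<p<q<N$. The function $M$ is a Kirchhoff term, $f$ is subcritical, and
\[
B(x,t):=c_1(x)|t|^{p^*(x)-2}t+c_2(x)a(x)^{\frac{q^*(x)}{q(x)}}|t|^{q^*(x)-2}t,\qquad h^*:=\frac{Nh}{N-h}.
\]
Our aim is to find solutions of arbitrarily large energy for every $\lambda,\theta>0$.

Zhikov \cite{Z} introduced integrands of this kind to model composites whose hardening exponent changes where $a$ vanishes. We refer to \cite{BCM,CM15} for their regularity theory and to \cite{CGHW} for the functional setting with variable exponents. Ho and Winkert \cite{HW} embedded the energy space in the Musielak--Orlicz space generated by $t^{p^*}+a^{q^*/q}t^{q^*}$. For constant exponents this target is optimal, by the work of Cianchi and Diening \cite{CD}. Thus $B$ is the natural critical term.

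The existence theory for \eqref{P} has followed Brezis and Nirenberg \cite{BN}: one recovers compactness below an energy threshold and places minimax levels there. Ha and Ho \cite{HH}, whose paper is our starting point, proved a concentration-compactness principle for this purpose. For superlinear $f$ and $M\equiv1$ they obtained $n$ pairs of solutions when $\theta$ is smaller than some $\theta_n$. For concave $f$ and small $\lambda$ they obtained infinitely many solutions of negative energy; see also \cite{FFW}. Colasuonno and Perera \cite{CP} found a nontrivial solution when $a$ is constant on a ball, one of the two critical terms is small, and the $q^*$-term is supported in $\{a>0\}$. Further developments can be found in \cite{ACW,BB,HH2,PW}, and a weighted $(p,q)$-problem in $\R^N$ is treated in \cite{HJZ}. For fixed parameters, the threshold method cannot reach large energies.

For homogeneous operators much more is known. Devillanova and Solimini \cite{DS} proved that the equation $-\Delta u=\lambda u+|u|^{2^*-2}u$ has infinitely many solutions in any smooth bounded domain, for all $\lambda>0$, if $N\ge7$. They replaced the Palais--Smale condition by a uniform bound for solutions of subcritical approximations. Cao, Peng and Yan \cite{CPY} did the same for the $p$-Laplacian when $N>p^2+p$. Compactness theorems of this type were recently obtained for $-\Delta+(-\Delta)^s$ by Bhakta, Biswas and Das \cite{BBD}, and for polyharmonic operators by Carletti and Premoselli \cite{CaPr}. To our knowledge, there is no such theorem for the double phase operator, the $(p,q)$-Laplacian or the $p(x)$-Laplacian.

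We prove one (Theorem~\ref{T1}) and deduce that \eqref{P} has solutions of unbounded energy for all $\lambda,\theta>0$ (Theorem~\ref{T2}). For instance, let $p,q$ be constant with $q/p<1+1/N$. Then
\[
-\dv A(x,\nabla u)=\lambda|u|^{p-2}u+|u|^{p^*-2}u
\]
has infinitely many solutions for every $\lambda>0$ if $N>p^2+p$ and $a$ is the distance from a Lipschitz inclusion. We also treat the full critical term $c_1=c_2=1$, both for positive weights and for smooth weights that vanish to infinite order on the boundary of an inclusion. Arbitrary Lipschitz weights are not covered; see Remark~\ref{scope}.

From \cite{DS} we take the plan of applying a Pohozaev argument on a ball whose boundary avoids the concentration points. The estimates of \cite{CPY,DS} rest on a decomposition into bubbles and on the homogeneity of the operator, so we need different tools. There are three of them.

First, we measure concentration by height. The energies of the layers $\{2^j<|u|\le2^{j+1}\}$ satisfy a discrete maximum principle, which gives a decay rate that does not depend on the phase. Second, we use a Pohozaev \emph{inequality} that follows from convexity and needs no second derivatives or normal traces. Third, where $a$ is small, both phases can contribute to the same concentration, and no dilation preserves the leading part of the energy. We restore the invariance by combining the dilation with a translation along $\nabla a$.

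Several auxiliary devices are borrowed. Testing with layers goes back to Boccardo and Gallou\"et \cite{BG}. The point selection in Lemma~\ref{isolate} is modelled on \cite{PQS}. Inward variations in Lipschitz domains were used by Savar\'e \cite{Sav}. Truncations whose solutions eventually solve the original equation appear in \cite{GG,ZLL}.

Section~\ref{S2} contains the statements and Section~\ref{S3} the required facts on variable exponent spaces. We prove the a priori bound in Section~\ref{S4} and the multiplicity results in Section~\ref{S5}.

\section{Main Results}\label{S2}

For $h\in C(\cl)$ let $h^-$ and $h^+$ be its minimum and maximum. We put
\[
r_1:=p^*,\qquad r_2:=q^*,\qquad b_1:=c_1,\qquad b_2:=c_2a^{q^*/q},
\]
and for $t\ge0$,
\[
\cH(x,t):=t^{p(x)}+a(x)t^{q(x)},\qquad
\cG(x,t):=t^{p^*(x)}+a(x)^{\frac{q^*(x)}{q(x)}}t^{q^*(x)},\qquad
\cB(x,t):=\sum_{i=1}^2b_i(x)t^{r_i(x)}.
\]
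Solutions are weak solutions in $X:=W_0^{1,\cH}(\Omega)$, whose norm is denoted by $\|\cdot\|$; see Section~\ref{S3}. We assume the following.
\begin{itemize}
\item[$(\cH_A)$] $a,p,q\in C^{0,1}(\cl)$, $a\ge0$, $1<p<q<N$ and $q/p<1+1/N$ on $\cl$, and $q^+<r_1^-$.
\item[$(\cH_B)$] $c_1,c_2\in C^{0,1}(\cl)$ are nonnegative, and $b_1+b_2\not\equiv0$.
\end{itemize}
The perturbation has the form $f=b_1f_1+b_2f_2$ with $f_i\in C(\cl\times\R)$. With $F_i(x,t):=\int_0^tf_i(x,s)\,\mathrm ds$, we require for $i=1,2$ and some $C>0$:
\begin{itemize}
\item[$(\cF_0)$] there is $\delta_0\in(0,r_1^--1)$ with $|f_i(x,t)|\le C(1+|t|^{r_i(x)-1-\delta_0})$, and
\[
|F_i(x,t)-F_i(y,t)|\le C|x-y|(2+|t|)^{\max\{r_i(x),r_i(y)\}};
\]
\item[$(\cF_1)$] there is $\delta>0$ with $r_i(x)F_i(x,t)-tf_i(x,t)\ge C^{-1}|t|^{r_i(x)-\delta}-C$ for $|t|\ge1$.
\end{itemize}
The model is $f_i=|t|^{r_i(x)-\delta-2}t$. One may add lower powers, concave ones included, with coefficients of either sign.

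The two phases meet on the interface
\[
\Gamma:=\{x\in\cl:\ a(x)=0\}\cap\overline{\{a>0\}}.
\]

\begin{definition}\label{def}
A point $x_0\in\cl$ is \emph{monotone} if there are a unit vector $e$ and $\varepsilon_0,C>0$ such that
\[
x+\tau\xi\in\Omega\quad\text{and}\quad a(x+\tau\xi)\le(1+C\tau)a(x)
\]
for all $x\in\Omega\cap B_{\varepsilon_0}(x_0)$, $|\xi-e|<\varepsilon_0$ and $0<\tau<\varepsilon_0$.

A point $x_0\in\Gamma\cap\Omega$ is \emph{flat} if it has a neighborhood $U$ such that $a$ is $C^2$ on $U\cap\{a>0\}$ and satisfies there
\[
|\nabla\log a|\ge c>0,\qquad|\nabla\log a|+|D^2\log a|\le C_\varepsilon a^{-\varepsilon}\quad\text{for every }\varepsilon>0.
\]
\end{definition}

Every point of $\cl\setminus\Gamma$ is monotone, because $a$ and $\partial\Omega$ are Lipschitz. On $\Gamma$ we assume:
\begin{itemize}
\item[$(\cH_\Gamma)$] Each $x_0\in\Gamma$ has one of the following properties:
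\begin{itemize}
\item[(a)] $x_0$ is monotone, and $c_2=0$ near $x_0$;
\item[(b)] $x_0$ is flat, and $p,q,c_i,f_i$ do not depend on $x$ near $x_0$.
\end{itemize}
\end{itemize}

\begin{example}\label{ex}
(i) If $a>0$ on $\cl$ or $a\equiv0$, then $\Gamma=\emptyset$.

(ii) Let $D\Subset\Omega$ be a Lipschitz domain, $a_0$ a positive Lipschitz function on $\cl$, and $m\ge1$. All points are monotone for $a=a_0\dist(\cdot,D)^m$ and for $a=a_0\dist(\cdot,\R^N\setminus D)^m$. The same holds for $a=a_0(x_N)_+^m$ in a ball centered at the origin.

(iii) Let $\varphi\in C^2(\R^N)$ have no zero on $\partial\Omega$. Put $a=e^{-1/\varphi}$ on $\{\varphi>0\}$ and $a=0$ elsewhere. All points of $\Gamma$ are flat if $0$ is a regular value of $\varphi$. By the \L ojasiewicz gradient inequality, this is also true for every real analytic $\varphi$.
\end{example}

We call the data \emph{autonomous} if $p,q,c_i,f_i$ do not depend on $x$ and either $a$ is constant or $c_2=0$. Our last assumption concerns the number $\delta$ in $(\cF_1)$.
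\begin{itemize}
\item[$(\mathcal D)$] $\delta<1$, and moreover:
\begin{itemize}
\item[(i)] $\delta<\frac{p^-}{N-1}$, unless the data are autonomous;
\item[(ii)] $\delta<\big(\frac{N(q-p)}{N-q}\big)^-$, unless $b_2\equiv0$;
\item[(iii)] $\delta<\frac1N$, unless every point of $\Gamma$ has property (a).
\end{itemize}
\end{itemize}
In particular, $(\mathcal D)$ always holds when $\delta<\min\big\{\frac1N,\big(\frac{N(q-p)}{N-q}\big)^-\big\}$.

\subsection{The a priori bound}
Fix $\delta_1\in(0,\delta_0)$. For $n\in[1,\infty]$ let
\[
h_n(x,t):=\min\{1,(n/|t|)^{\delta_1}\}\,B(x,t).
\]
Thus $h_\infty=B$. For finite $n$, the function $h_n$ is subcritical and agrees with $B$ when $|t|\le n$.

\begin{theorem}\label{T1}
Assume $(\cH_A)$, $(\cH_B)$, $(\cH_\Gamma)$, $(\cF_0)$, $(\cF_1)$ and $(\mathcal D)$, and let $\Lambda\ge1$. Consider the set of all $u\in X$ with $\|u\|\le\Lambda$ that solve
\begin{equation}\label{Pn}
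-\dv A(x,\nabla u)=\lambda f(x,u)+\theta h_n(x,u)
\end{equation}
for some $n\in[1,\infty]$ and $\lambda,\theta\in[\Lambda^{-1},\Lambda]$. This set is bounded in $L^\infty(\Omega)$ and relatively compact in $X$.
\end{theorem}

\subsection{The multiplicity of solutions}
Let $\widehat M$, $F$, $\widehat B$ be the primitives of $M$, $f$, $B$ in $t$ that vanish at $t=0$. The energy of \eqref{P} is
\[
I(u):=\widehat M(\cJ(u))-\int_\Omega\big[\lambda F(x,u)+\theta\widehat B(x,u)\big]\dx,\qquad\cJ(u):=\int_\Omega\cA(x,\nabla u)\dx.
\]
We add two assumptions, the first of which allows $M\equiv1$.
\begin{itemize}
\item[$(\mathcal M)$] $M\in C[0,\infty)$, $\inf M>0$, and $tM(t)\le\gamma\widehat M(t)$ for all $t\ge0$ and some $\gamma\in[1,r_1^-/q^+)$.
\item[$(\cF_2)$] $f(x,t)$ is odd in $t$.
\end{itemize}

\begin{theorem}\label{T2}
Assume the hypotheses of Theorem~\ref{T1}, $(\mathcal M)$ and $(\cF_2)$. Then for every $\lambda>0$ and every $\theta>0$, problem \eqref{P} has bounded solutions $\pm u_k$ with $I(u_k)\to+\infty$.

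More precisely, for all $\theta,\lambda_0,\Lambda>0$ there is $\Theta$ such that \eqref{P} has a bounded solution with $\Lambda\le I(u)\le\Theta$ for each $\lambda\in(0,\lambda_0]$.
\end{theorem}

\begin{corollary}\label{C}
The conclusion of Theorem~\ref{T2} holds for the Dirichlet problem for each of the following equations.
\begin{enumerate}
\item[(i)] The doubly critical equation
\[
-\dv A(x,\nabla u)=\big(\theta+\lambda|u|^{-\delta}\big)\Big(|u|^{p^*-2}u+a(x)^{\frac{q^*}q}|u|^{q^*-2}u\Big).
\]
Here $(\cH_A)$ holds with constant $p,q$, every point of $\Gamma$ is flat, and $0<\delta<\min\big\{\frac1N,\frac{N(q-p)}{N-q}\big\}$.
\item[(ii)] The Brezis--Nirenberg equation
\[
-\dv A(x,\nabla u)=\lambda|u|^{s-2}u+\theta|u|^{p^*-2}u.
\]
Here $(\cH_A)$ holds with constant $p,q$, every point of $\Gamma$ is monotone, and $\max\{1,p^*-1\}<s<p^*$. One may take $s=p$ if $N>p^2+p$.
\item[(iii)] The $(p,q)$-Laplace equation
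\begin{equation}\label{pq}
-\Delta_pu-\Delta_qu=\lambda|u|^{s-2}u+\theta|u|^{q^*-2}u,
\end{equation}
with any constants $1<p<q<N$ and $\max\big\{q^*-1,\frac{Np}{N-q}\big\}<s<q^*$.
\item[(iv)] The $p(x)$-Laplace equation
\[
-\Delta_{p(x)}u=\lambda|u|^{s(x)-2}u+\theta|u|^{p^*(x)-2}u.
\]
Here $p,s\in C^{0,1}(\cl)$, $1<p<N$, $p^+<(p^*)^-$, and $0<p^*-s<\min\big\{1,\frac{p^-}{N-1}\big\}$ on $\cl$.
\end{enumerate}
\end{corollary}

For $a\equiv0$, part (ii) recovers the multiplicity theorems of \cite{CPY,DS} and extends them to Lipschitz domains. For the classical Brezis--Nirenberg equation the condition $\delta<1$ reads $N\ge7$, and it is known that this cannot be relaxed in the a priori bound \cite{ABP,DS}. Condition $(\mathcal D)$(ii) is also sharp. For \eqref{pq} it reads $s>Np/(N-q)$, an exponent that occurs as a sufficient condition in \cite{CP}.

\begin{proposition}\label{sharp}
Let $\Omega$ be a ball, $1<p<q<N$ and $p\le s\le\frac{Np}{N-q}$. Given $\theta,\Theta>0$, equation \eqref{pq} has no nontrivial solution with $I(u)\le\Theta$ when $\lambda>0$ is small enough. Hence the second assertion of Theorem~\ref{T2} fails.
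\end{proposition}

\begin{remark}\label{scope}
We do not know whether Theorem~\ref{T2} holds without $(\cH_\Gamma)$. For example, the case $a=(x_N)_+$ with $c_2\equiv1$ remains open. Our assumptions on $f$ and $c_i$ are stronger than those of \cite{HH}, so the results for small $\theta$ obtained there are not contained in ours.
\end{remark}

\section{Variable exponent spaces}\label{S3}

In this section we assume $(\cH_A)$. We write $Y\approx Y'$ when $Y/Y'$ lies between two positive constants. Functions on $\Omega$, including all integrands, are extended by zero.

\subsection{Modular inequalities}
The spaces $L^\cH(\Omega)$ and $L^\cG(\Omega)$ carry their Luxemburg norms, and $X$ is the completion of $C_c^\infty(\Omega)$ for $\|v\|:=\|\,|\nabla v|\,\|_{L^\cH}$. By \cite{CGHW}, $X$ is reflexive, and $\int_\Omega\cH(x,|\nabla v|)\dx$ lies between $\|v\|^{p^-}$ and $\|v\|^{q^+}$. The operator has the $(S_+)$ property \cite[Theorem 3.3]{CGHW}: if $v_k\rightharpoonup v$ in $X$ and $\limsup\int_\Omega A(x,\nabla v_k)\cdot\nabla(v_k-v)\dx\le0$, then $v_k\to v$ in $X$.

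By \cite[Proposition 3.4]{HW}, $X$ embeds continuously in $L^\cG(\Omega)$. With $\vartheta:=r_1^-/q^+-1>0$, it follows that
\begin{equation}\label{sob}
\int_\Omega\cG(x,|v|)\dx\le C_\Lambda\Big(\int_\Omega\cH(x,|\nabla v|)\dx\Big)^{1+\vartheta}\qquad\text{if }\|v\|\le\Lambda.
\end{equation}
We use two elementary inequalities, valid for $s,\varepsilon>0$, $\tau\ge0$, $1/p^-\le\omega\le1$ and $0\le\zeta\le1$:
\begin{gather}
\tau\le s+s\Big(\frac{\cH(x,\tau)}{\cH(x,s)}\Big)^{\omega},\label{elem}\\
\zeta^{N-1}|A(x,\xi)|\,s\le\varepsilon\zeta^N\cH(x,|\xi|)+C_\varepsilon\cH(x,s).\label{young}
\end{gather}
The energy of a bump of radius $r$ and height $t$ is measured by
\[
\cE(x,r,t):=r^N\cH(x,t/r)=r^{N-p}t^p+ar^{N-q}t^q.
\]
It increases in $r$ and in $t$. Since $r^N\cG(x,t)=(r^{N-p}t^p)^{\frac N{N-p}}+(ar^{N-q}t^q)^{\frac N{N-q}}$, we have
\begin{equation}\label{EG}
r^N\cG(x,t)\le C_\Lambda\,\cE(x,r,t)\ \text{ if }\cE\le\Lambda,\qquad r^N\cG(x,t)\ge c_\Lambda\ \text{ if }\cE\ge\Lambda^{-1}.
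\end{equation}

The next three lemmas are versions of known facts; see \cite{HaHa}. Their constants may depend on $\Lambda$.

\begin{lemma}\label{A1}
If $x,y\in\cl$, $s\ge\Lambda^{-1}$ and $|x-y|^Ns^{p(y)}\le\Lambda$, then $\cH(x,s)\approx\cH(y,s)$.
\end{lemma}

\begin{proof}
We have $|x-y|\,|\log s|\le C$, so $s^{p(x)}\approx s^{p(y)}$ and $s^{q(x)}\approx s^{q(y)}$. Moreover, $|a(x)-a(y)|s^{q(y)}\le Cs^{q(y)-p(y)/N}\le Cs^{p(y)}$.
\end{proof}

Fix $\omega\in[1/p^-,1)$ with $N(1-\omega)<1$.

\begin{lemma}\label{jensen}
If $h\ge0$, $\int_\Omega\cH(y,h)\dy\le\Lambda$, $x\in\cl$ and $0<d\le1$, then
\[
\cH\Big(x,\fint_{B_d(x)}h\dy\Big)^\omega\le C+C\fint_{B_d(x)}\cH(y,h)^\omega\dy.
\]
\end{lemma}

\begin{proof}
Let $2s$ be the mean of $h$ on $B_d(x)$. We may assume $s\ge1$. H\"older's inequality with the least value of $p$ on the ball, together with $d^{-Cd}\le C'$, gives $s\le Cd^{-N/p(x)}$. By Lemma~\ref{A1}, $\cH(y,s)\approx\cH(x,s)$ on $B_d(x)\cap\Omega$. Now average \eqref{elem} at the point $y$, with $\tau=h(y)$.
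\end{proof}

\begin{lemma}\label{dens}
If $v\in W^{1,1}(\R^N)$ is bounded, vanishes outside $\Omega$ and has $|\nabla v|\in L^\cH(\Omega)$, then $v\in X$.
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $v$ is supported in $\Omega$ or in a small ball where $\Omega$ is a Lipschitz epigraph. Mollifiers supported in an inward cone give $v_d\in C_c^\infty(\Omega)$ with $(v_d,\nabla v_d)\to(v,\nabla v)$ a.e.\ and $|\nabla v_d(x)|\le C\fint_{B_d(x)}|\nabla v|$. By Lemma~\ref{jensen} and the maximal theorem in $L^{1/\omega}$, the functions $\cH(x,|\nabla v_d|)$ have an integrable majorant. The claim follows by dominated convergence.
\end{proof}

This lemma justifies all the truncated test functions below. We also need a capacity estimate, which is more precise than \eqref{sob} for small energies.

\begin{lemma}\label{cap}
Let $\omega_0,\beta>0$ with $(1+\beta)(q^+-1)\le N-1$. Let $z\in\cl$, $r\le1$, $tr^\beta\ge1$ and $\cE(z,r,t)\le1$. If $v\in X$ and $|\{|v|\ge t/4\}\cap B_r(z)|\ge\omega_0r^N$, then
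\[
\int_\Omega\cH(y,|\nabla v|)\dy\ge c\,\cE(z,r,t),
\]
where $c>0$ depends only on $\omega_0$, $\beta$ and the data.
\end{lemma}

\begin{proof}
Put $d(y):=r+|y-z|$. Averaging $|v(x)|\le C\int|x-y|^{1-N}|\nabla v|\dy$ over $B_r(z)$ gives
\[
t\le C\int_\Omega d^{1-N}|\nabla v|\dy.
\]
Let $s(y):=\min\{tr^\beta d^{-1-\beta},\,d^{-N/p(z)}\}$. Then $s\ge c$ on $\Omega$, and Lemma~\ref{A1} gives $\cH(y,s(y))\approx\cH(z,s(y))$. By \eqref{elem} with exponent $1$,
\[
|\nabla v|\le\varepsilon s+C_\varepsilon\frac{s}{\cH(z,s)}\cH(y,|\nabla v|).
\]
Since $\int_\Omega d^{1-N}s\dy\le Ct$, the first term is absorbed when $\varepsilon$ is small. It remains to check that
\[
t\,d^{N-1}\frac{\cH(z,s)}s\ge\cE(z,r,t).
\]
If $s=(t/r)(r/d)^{1+\beta}$, then $\cH(z,s)/s\ge(r/d)^{N-1}(r/t)\cH(z,t/r)$ by the choice of $\beta$, which is the claim. Otherwise $s=d^{-N/p(z)}\le t/d$, and the left side is at least $d^Ns^{p(z)}=1$.
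\end{proof}

\subsection{Gradient estimates}
The next lemma is a Gehring estimate in the spirit of \cite{HHK}. We include the proof because we need the polynomial dependence on $D$.

\begin{lemma}\label{gehring}
Let $u\in X$ solve $-\dv A(x,\nabla u)=h$, with $\|u\|\le\Lambda$ and $|u|,|h|\le D$, where $D\ge1$. Then $H:=\cH(\cdot,|\nabla u|)$ satisfies $\|H\|_{L^{1+\eta_0}}\le CD^2$, where $\eta_0,C>0$ depend only on $\Lambda$ and the data.
\end{lemma}

\begin{proof}
Let $B_r\subset\R^N$ be a small ball that meets $\Omega$. Let $\bar u$ be the mean of $u$ on $B_{2r}$ if $B_{2r}\subset\Omega$. Otherwise put $\bar u=0$, and note that then $|B_{4r}\setminus\Omega|\ge cr^N$. Testing with $\zeta^N(u-\bar u)$ for a cutoff $\zeta$ and using \eqref{young}, we get
\[
\fint_{B_r}H\le C\fint_{B_{2r}}\cH\Big(x,\frac{|u-\bar u|}r\Big)+CD^2.
\]
Put $d_j=6r2^{-j}$. The potential estimate \cite[Lemma 7.16]{GT} gives
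\[
\frac{|u(x)-\bar u|}r\le\frac Cr\int_{B_{4r}}\frac{|\nabla u(y)|}{|x-y|^{N-1}}\dy\le C\sum_{j\ge0}2^{-j}\fint_{B_{d_j}(x)}|\nabla u|\quad\text{for a.e. }x\in B_{2r}.
\]
The function $\cH(x,t)^\omega$ is comparable to $t^{\omega p}+a^\omega t^{\omega q}$, which is convex in $t$. So Jensen's inequality and Lemma~\ref{jensen} yield
\[
\cH\Big(x,\frac{|u-\bar u|}r\Big)^\omega\le C+C\sum_{j\ge0}2^{-j}\varphi_j(x),\qquad\varphi_j(x):=\fint_{B_{d_j}(x)}H^\omega.
\]
Let $m:=\fint_{B_{8r}}H^\omega$. On $B_{2r}$ the function $\varphi_j$ has mean at most $Cm$ and supremum at most $C2^{jN}m$. Hence $(\fint_{B_{2r}}\varphi_j^{1/\omega})^\omega\le C2^{jN(1-\omega)}m$. Since $N(1-\omega)<1$, summation gives
\[
\fint_{B_r}(H+D^2)\le C\Big(\fint_{B_{8r}}(H+D^2)^\omega\Big)^{1/\omega}.
\]
Gehring's lemma \cite[Chapter 6]{Giu} and a finite covering of $\cl$ finish the proof.
\end{proof}

The following two known results are needed only at flat points.

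\begin{proposition}\label{known}
Let $p,q$ be constant on a ball $U\subset\Omega$.
\begin{enumerate}
\item[(i)] \textup{(\cite[Theorem 1.1]{CM16})} If $u\in X$ and $\dv A(x,\nabla u)=\dv A(x,\mathbf F)$ in $U$ with $\mathbf F$ bounded, then $\cH(\cdot,|\nabla u|)\in L^m_{\rm loc}(U)$ for every $m<\infty$.
\item[(ii)] \textup{(\cite{Lie}, \cite[Lemma 5.8]{DSV})} Let $z\in U$. If $v$ minimizes $\int_{B_r}\cA(z,\nabla v)\dx$ for its boundary values, then
\[
\sup_{B_{r/2}}\cH(z,|\nabla v|)\le C(N,p,q)\fint_{B_r}\cH(z,|\nabla v|)\dx.
\]
\end{enumerate}
\end{proposition}

Part (i) applies whenever $\dv A(x,\nabla u)$ is bounded. Indeed, a bounded function on $U$ is the divergence of a bounded field, and every bounded field equals $A(x,\mathbf F)$ for some bounded $\mathbf F$.

\section{Proof of the A Priori Bound}\label{S4}

Write the right side of \eqref{Pn} as $g=b_1g_1+b_2g_2$, where
\[
g_i(x,t):=\lambda f_i(x,t)+\theta\min\{1,(n/|t|)^{\delta_1}\}|t|^{r_i(x)-2}t.
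\]
Let $G$ and $G_i$ be the primitives in $t$ that vanish at $0$. The truncating factor is nonincreasing in $|t|$ and is at least $|t|^{-\delta_1}$ for $|t|\ge1$. Therefore, uniformly in $n$, $\lambda$ and $\theta$,
\begin{gather}
|g_i|\le C(1+|t|^{r_i-1}),\qquad tg_i\ge-C,\qquad r_iG_i-tg_i\ge c|t|^{r_i-\delta}-C,\label{g1}\\
|G_i(x,t)-G_i(y,t)|\le C|x-y|(2+|t|)^{r_i(x)+C|x-y|}\log(2+|t|).\label{g2}
\end{gather}
In particular, $|tg|\le C\cB(x,|t|)\le C\cG(x,|t|)$ for $|t|\ge1$.

Suppose that the $L^\infty$ bound fails along a sequence of solutions. We omit the index and write $u$ for a member of the sequence. Constants do not depend on $u$, and estimates are understood to hold far enough along the sequence. We put $H:=\cH(\cdot,|\nabla u|)$. The integrals of $H$ and $\cG(\cdot,|u|)$ are bounded.

We first fix some parameters. For a small $\eta>0$, let $\mu:=1-5\eta$ if $\delta<1/N$, and $\mu:=\delta+\eta$ otherwise. Set
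\[
\alpha:=\frac{\mu+p^-(1-\mu-2\eta)}{N-p^-},\qquad\kappa:=\min\Big\{1,\Big(\frac{N(q-p)}{N-q}\Big)^-\Big\},\qquad K_0:=2N+4r_2^++4.
\]
By $(\mathcal D)$, we can take $\eta$ so small that $\delta<\mu\le1-5\eta$ and
\begin{equation}\label{par}
\begin{cases}
\alpha>\delta+\eta&\text{if }\delta<p^-/(N-1),\\
\kappa>\delta+2\eta&\text{if }b_2\not\equiv0,\\
\alpha>1/N>\delta+K_0\eta&\text{if }\delta<1/N.
\end{cases}
\end{equation}
Indeed, as $\eta\to0$ the number $\alpha$ tends to $1/(N-p^-)$ for the first choice of $\mu$, and to $(p^--(p^--1)\delta)/(N-p^-)$ for the second. The latter exceeds $\delta$ exactly when $\delta<p^-/(N-1)$. From now on, constants may depend on $\eta$.

\subsection{The height of concentration}
For $j\ge0$ define
\[
L_j:=\{2^j<|u|\le2^{j+1}\},\qquad\nu_j:=\int_{L_j}\cB(x,|u|)\dx,\qquad\sigma_j:=\sum_{i\ge j}2^{j-i}\nu_i\le C,
\]
and $v_j:=\min\{(|u|-2^j)_+,2^j\}\sgn u$. Testing with $v_j$ gives
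\begin{equation}\label{layer1}
\int_\Omega\cH(x,|\nabla v_j|)\dx=\int_{L_j}H\dx\le2^j\int_{\{|u|>2^j\}}|g(x,u)|\dx\le C\sigma_j.
\end{equation}
Since $|u|\le4|v_j|$ on $L_{j+1}$, inequality \eqref{sob} yields
\begin{equation}\label{layer2}
\nu_{j+1}\le C\int_{L_{j+1}}\cG(x,|u|)\dx\le C\sigma_j^{1+\vartheta}\le C\sigma_j.
\end{equation}

\begin{lemma}\label{height}
Each $u$ is bounded. There are a constant $K$ and integers $J=J(u)\to\infty$ such that, with $T:=2^J$,
\begin{equation}\label{decay}
\nu_J\ge c,\qquad\|u\|_\infty\le T^K,\qquad\sigma_j\le C\min\{1,2^jT^{\eta-1}\}\quad\text{for }j\ge2\eta J.
\end{equation}
\end{lemma}

\begin{proof}
Let $k\ge1$, $k_i:=k(2-2^{-i})$ and $Y_i:=\int_{\{|u|>k_i\}}\cB(x,|u|)\dx$. Test with $w_i:=(|u|-k_i)_+\sgn u$. As $|u|\le2^{i+2}|w_i|$ on $\{|u|>k_{i+1}\}$, inequality \eqref{sob} gives $Y_{i+1}\le C^{i+1}Y_i^{1+\vartheta}$. Thus $Y_i\to0$ if $Y_0$ is small. In other words, there is $\varepsilon_*>0$ such that
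\begin{equation}\label{tail}
\int_{\{|u|>k\}}\cB(x,|u|)\dx\le\varepsilon_*\quad\Longrightarrow\quad\|u\|_\infty\le2k.
\end{equation}
In particular $u$ is bounded.

Fix $\varepsilon\in(0,1/2)$ with $\varepsilon/\xi+\xi/2\le1$ for both $\xi=2^{1-\eta}$ and $\xi=2^{-1/\eta}$. Call an index $j\ge1$ \emph{active} if $\nu_j>\varepsilon\sigma_{j-1}$. For active $j$, \eqref{layer2} gives $\sigma_{j-1}\ge c$, and so $\nu_j\ge c$. Hence the number of active indices is at most a constant $\ell_0$. For all other $j\ge1$,
\[
\sigma_j=\nu_j+\tfrac12\sigma_{j+1}\le\varepsilon\sigma_{j-1}+\tfrac12\sigma_{j+1}.
\]
The two sequences $\xi^j$ satisfy the reverse inequality. If no active index lies strictly between $j'$ and $j''$, it follows that
\begin{equation}\label{maxp}
\sigma_j\le\big(\sup_i\sigma_i\big)\big(2^{-(j-j')/\eta}+2^{-(1-\eta)(j''-j)}\big)\qquad\text{for }j'\le j\le j''.
\end{equation}
Indeed, the difference of the two sides is nonpositive at the endpoints, and it has no positive interior maximum because $\varepsilon+1/2<1$.

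Let $J_1<\dots<J_\ell$ be the active indices, and put $J_0:=0$. Taking $j'=J_\ell$ and letting $j''\to\infty$ gives $\nu_j\le C2^{J_\ell-j}$ for $j\ge J_\ell$. By \eqref{tail}, $\|u\|_\infty\le C2^{J_\ell}$. Thus $\ell\ge1$ and $J_\ell\to\infty$.

Let $i\ge1$ be the largest index with $J_{i-1}\le\eta J_i$, and put $J:=J_i$. Then $J_\ell\le\eta^{-\ell_0}J$, which proves $J\to\infty$ and $\|u\|_\infty\le T^K$. For $2\eta J\le j\le J$, apply \eqref{maxp} with $j'=J_{i-1}$ and $j''=J$. The first power is at most $T^{-1}$, and the second is at most $2^jT^{\eta-1}$. For $j>J$ the claimed bound is just $\sigma_j\le C$.
\end{proof}

Both $u$ and $g(\cdot,u)$ are now bounded by a fixed power of $T$. By Lemma~\ref{gehring} and interpolation with the $L^1$ bound for $H$, there is a fixed $\eta_1\in(0,1)$ with
\begin{equation}\label{HI}
\int_\Omega(1+H)^{1+\eta_1}\dx\le CT^\eta.
\end{equation}

\subsection{Localization in space}
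For $j\ge0$ let $S_j\subset\cl$ be the support of the measure $\mathbf 1_{\{|u|>2^j\}}\dx$. Then $|u|\le2^j$ a.e.\ outside $S_j$.

\begin{lemma}\label{DG}
There is $\omega_0>0$ with the following property. Let $j\ge1$, $t=2^j$, $y\in S_j$ and $\cE(y,r,t)\le1$. If $|u|\le2t$ a.e.\ in $B_r(y)$, then $|\{|u|>t/2\}\cap B_r(y)|\ge\omega_0r^N$.
\end{lemma}

\begin{proof}
We have $r\le1\le t$. Put $H_0:=\cH(y,t/r)$. By Lemma~\ref{A1} and \eqref{EG}, $\cH(x,t/r)\approx H_0$ and $\cG(x,t)\le CH_0$ on $B_r(y)\cap\Omega$.

Let $k_i:=t(1-2^{-i-1})$, let $U_i$ be the ball with center $y$ and radius $r(1+2^{-i})/2$, and put $A_i:=U_i\cap\{|u|>k_i\}$. Take a cutoff $\zeta\in C_c^\infty(U_i)$ with $\zeta=1$ on $U_{i+1}$ and $|\nabla\zeta|\le C2^i/r$. Testing with $w:=\zeta^N(|u|-k_i)_+\sgn u$ and using \eqref{young}, we obtain
\[
\int_{A_i}\zeta^NH\dx\le C2^{iN}H_0|A_i|.
\]
By \eqref{elem}, $|\nabla u|\le(t/r)(1+CH/H_0)$. Hence $\int|\nabla w|\dx\le C2^{iN}(t/r)|A_i|$. Since $|w|\ge2^{-i-2}t$ on $A_{i+1}$, the Sobolev inequality in $W^{1,1}(\R^N)$ gives
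\[
\frac{|A_{i+1}|}{r^N}\le C^{i+1}\Big(\frac{|A_i|}{r^N}\Big)^{\frac N{N-1}}.
\]
If $|A_0|/r^N$ were small, we would get $|u|\le t$ a.e.\ in $B_{r/2}(y)$. This contradicts $y\in S_j$.
\end{proof}

Define
\[
j_0:=\lceil(1-\mu-2\eta)J\rceil,\qquad t_0:=2^{j_0},\qquad E_j:=\min\{1,2^jT^{2\eta-1}\},\qquad E:=E_{j_0}.
\]
Then $3\eta J\le j_0\le J$, $t_0\approx T^{1-\mu-2\eta}$ and $E\approx T^{-\mu}$. For $y\in\cl$ and $j\ge j_0$, define $\rho_j(y)\in(0,1]$ by
\[
\cE(y,\rho_j(y),2^j)=E_j,
\]
and put $\rho:=\rho_{j_0}$. From $\rho^{N-p^-}t_0^{p^-}\le E$ we get
\begin{equation}\label{rho}
\rho\le CT^{-\alpha}\quad\text{on }\cl.
\end{equation}
Let $\varsigma:=2^{(1-p^-)/N}<1$. Since $\cE(y,\varsigma r,2t)\ge2\cE(y,r,t)$ and $E_{j+1}\le2E_j$, we have $\rho_{j+1}\le\varsigma\rho_j$. Finally, Lemma~\ref{A1} gives a constant $C_1\ge1$ such that
\begin{equation}\label{slow}
\cE(x,\rho(y),t_0)\approx E\quad\text{and}\quad\rho(x)\le C_1\rho(y)\qquad\text{if }|x-y|\le E^{-1/N}\rho(y).
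\end{equation}
Note that $E^{-1/N}\to\infty$.

\begin{lemma}\label{isolate}
There is $z\in\cl$ with the following property. Let $r=\rho(z)$; if $\alpha>1/N$, the choice $r=T^{-1/N}$ is also allowed. Then for some $R\in[r,Cr]$,
\begin{equation}\label{ball}
\int_{B_R(z)\cap L_J}\cB(x,|u|)\dx\ge c,\qquad|u|\le t_0\ \text{ a.e. in }B_{4R}(z)\setminus B_R(z).
\end{equation}
For $r=\rho(z)$ we have in addition
\begin{equation}\label{low}
\int_{B_{2R}(z)\cap\{|u|\le t_0\}}H\dx+\int_{B_{4R}(z)}\big[1+\cH(x,t_0/R)+\cG(x,t_0)\big]\dx\le CE.
\end{equation}
\end{lemma}

\begin{proof}
Put $C_2:=C_1/(1-\varsigma)$. We claim that for some $c_*>0$,
\begin{equation}\label{mass}
\int_{B_{C_2\rho(y)}(y)}\cG(x,|u|)\dx\ge c_*\qquad\text{for all }y\in S_{j_0}.
\end{equation}
Start from $y_{j_0}:=y$. Given $y_j\in S_j$, let $U_j$ be the ball with center $y_j$ and radius $\rho_j(y_j)$, and choose $y_{j+1}\in S_{j+1}\cap U_j$ if this set is not empty. By induction and \eqref{slow}, $\rho_j(y_j)\le C_1\varsigma^{j-j_0}\rho(y)$ and $U_j\subset B_{C_2\rho(y)}(y)$. Since $u$ is bounded, the process stops at some index $j$. Lemma~\ref{DG} then gives
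\begin{equation}\label{density}
|\{|u|>2^{j-1}\}\cap U_j|\ge\omega_0\rho_j(y_j)^N.
\end{equation}

Suppose that $E_j<1$. Then $T^{3\eta}\le2^j\le T$ and $E_j\ge T^{-1}$. The definition of $\rho_j$ gives $\rho_j(y_j)\ge T^{-C}$, so $2^j\rho_j(y_j)^\beta\ge1$ for a small fixed $\beta>0$. Apply Lemma~\ref{cap} to $v_{j-2}$, and use \eqref{layer1} and \eqref{decay}. We find
\[
cE_j\le C\sigma_{j-2}\le C2^jT^{\eta-1}=CT^{-\eta}E_j,
\]
which is impossible. So $E_j=1$. By Lemma~\ref{A1} and \eqref{EG}, $\cG(x,2^{j-1})\ge c\rho_j(y_j)^{-N}$ on $U_j\cap\Omega$. Together with \eqref{density}, this proves \eqref{mass}.

By \eqref{mass} and the Vitali covering lemma, a bounded number of balls $B_{5C_2\rho(y)}(y)$ cover $S_{j_0}$. They cover $L_J$ up to a null set, and $\nu_J\ge c$. So one of them, with center $z$, carries a fixed part of $\nu_J$.

Consider the radii $R=5C_1C_216^ir$ for $0\le i\le i_0$. The annuli $B_{8R}(z)\setminus B_{R/2}(z)$ are disjoint. If $i_0$ is a large constant, the integral of $\cG(x,|u|)$ over one of them is less than $c_*$. Fix this $R$. By \eqref{slow} or \eqref{rho}, according to the choice of $r$, we have $\rho\le C_1r$ on $B_{8R}(z)\cap\cl$. Hence \eqref{mass} shows that no $y\in S_{j_0}$ satisfies $R\le|y-z|\le4R$. This proves \eqref{ball}.

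Let $r=\rho(z)$. The bound for the second integral in \eqref{low} follows from \eqref{slow} and \eqref{EG}. For the first one, take a cutoff $\zeta\in C_c^\infty(B_{4R}(z))$ equal to $1$ on $B_{2R}(z)$, and test with $\zeta^N\min\{|u|,t_0\}\sgn u$. Since $|u|\le t_0$ where $\nabla\zeta\ne0$, inequalities \eqref{young} and \eqref{layer1} give
\[
\int_{\{|u|\le t_0\}}\zeta^NH\dx\le C\int_{B_{4R}(z)}\big[\cH(x,t_0/R)+\cG(x,t_0)\big]\dx+C\sigma_{j_0}\le CE.\qedhere
\]
\end{proof}

From now on, balls are centered at $z$.

\subsection{A Pohozaev inequality}
Let $\phi\in C_c^\infty(B_{2R})$ satisfy $0\le\phi\le1$, $\phi=1$ on $B_R$ and $|\nabla\phi|\le2/R$. For $\mathbf v\in\R^N$ put
\[
Z(x):=x-z+\mathbf v,\qquad\Psi_\tau:=\mathrm{id}+\tau\phi Z,\qquad\cL(x,t,\xi):=\cA(x,\xi)-G(x,t).
\]

\begin{lemma}\label{poho}
Suppose that for some $w\in L^1(\Omega)$ and all small $\tau>0$,
\begin{equation}\label{adm}
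\Psi_\tau(\Omega)\subset\Omega,\qquad\cA(\Psi_\tau(x),\nabla u(x))\le\cA(x,\nabla u(x))+\tau w(x)\quad\text{a.e. in }\Omega.
\end{equation}
Define
\begin{align*}
W(x)&:=\limsup_{\tau\to0^+}\frac{\cL(\Psi_\tau(x),u(x),\nabla u(x))-\cL(x,u(x),\nabla u(x))}\tau,\\
\cT&:=\int_{B_{2R}\setminus B_R}\Big[\Big(1+\frac{|\mathbf v|}R\Big)\big(H+|G(x,u)|\big)+\frac{|u|}R|A(x,\nabla u)|\Big]\dx.
\end{align*}
Then for every constant $m\in(1,N)$, with $G$ and $g$ evaluated at $(x,u)$,
\begin{equation}\label{PI}
N\int_\Omega\phi\Big(G-\frac{gu}{m^*}\Big)\le N\int_\Omega\phi\Big[\Big(\frac1p-\frac1m\Big)|\nabla u|^p+\Big(\frac1q-\frac1m\Big)a|\nabla u|^q\Big]+\int_\Omega W+C\cT.
\end{equation}
\end{lemma}

\begin{proof}
Here $u$ is fixed and $\tau\to0^+$. The map $\Psi_\tau$ is a diffeomorphism of $\R^N$. By \eqref{adm} and Lemma~\ref{dens}, $u_\tau:=u\circ\Psi_\tau^{-1}$ belongs to $X$. Convexity of $\cJ$ and the equation give
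\begin{equation}\label{convex}
\cJ(u_\tau)-\cJ(u)\ge\int_\Omega g(x,u)(u_\tau-u)\dx=\int_\Omega\big[G(x,u_\tau)-G(x,u)\big]\dx+o(\tau).
\end{equation}
The last equality holds because $g$ is continuous, the $u_\tau$ are uniformly bounded, and $\|u_\tau-u\|_{L^{p^-}}=O(\tau)$. After a change of variables, \eqref{convex} becomes
\[
\int_\Omega\Big[\cL\big(\Psi_\tau,u,(D\Psi_\tau)^{-\top}\nabla u\big)\det D\Psi_\tau-\cL(x,u,\nabla u)\Big]\dx\ge o(\tau).
\]
Add and subtract $\cL(\Psi_\tau,u,\nabla u)$, and divide by $\tau$. The quotient in which the first argument is fixed at $\Psi_\tau$ is dominated by a multiple of $1+H+|w|$. The other quotient is bounded above by $w$ plus a constant, by \eqref{adm} and \eqref{g2}. Dominated convergence and Fatou's lemma give
\[
0\le\int_\Omega\big[\phi(N\cL-H)+\cL\,Z\cdot\nabla\phi-(A\cdot\nabla\phi)(Z\cdot\nabla u)+W\big]\dx.
\]
Testing the equation with $\phi u$ gives $\int_\Omega[\phi(H-gu)+uA\cdot\nabla\phi]\dx=0$. Subtract this identity multiplied by $N/m^*=N/m-1$. The terms containing $\nabla\phi$ are bounded by $C\cT$, and \eqref{PI} follows.
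\end{proof}

\subsection{Completion of the proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T1}}]
Along a subsequence, $z\to x_0\in\cl$. By \eqref{g1},
\begin{equation}\label{gain}
b_i\Big(G_i-\frac{g_iu}{r_i}\Big)\ge cT^{-\delta}b_i|u|^{r_i}\mathbf 1_{L_J}-C\qquad(i=1,2).
\end{equation}
By \eqref{ball}, this puts a term of size $T^{-\delta}$ on the left of \eqref{PI}. We choose $\mathbf v$ and $m$ so that all remaining terms are $o(T^{-\delta})$ or have the favorable sign.

Except in Case 3b, we take $r=\rho(z)$ in Lemma~\ref{isolate} and $|\mathbf v|\le CR$. Then \eqref{rho}, \eqref{ball}, \eqref{low} and \eqref{young} give
\begin{equation}\label{small}
R\le CT^{-\alpha},\qquad R^N+\cT\le CE\le CT^{-\mu}.
\end{equation}

In Cases 1 and 2 the point $x_0$ is monotone. There we take $\mathbf v:=(2R/\varepsilon_0)e$, with $e$ and $\varepsilon_0$ as in Definition~\ref{def}. On $B_{2R}$ we have $Z=(2R/\varepsilon_0)\xi$ with $|\xi-e|<\varepsilon_0$. Therefore
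\[
\Psi_\tau(\Omega)\subset\Omega\qquad\text{and}\qquad a\circ\Psi_\tau\le(1+C\tau R\phi)a.
\]
Since $p$ and $q$ are Lipschitz, \eqref{adm} holds with $w=CR(1+H)^{1+\eta_1}$. In both cases, either $b_2=0$ or $a\ge c$ near $x_0$. So \eqref{g2} and \eqref{decay} show that $G$ contributes at most $CR(1+\cG(x,|u|))\log T$ to $W$. By \eqref{HI},
\begin{equation}\label{W}
\int_\Omega W\dx\le CRT^\eta.
\end{equation}

\smallskip\noindent\emph{Case 1: $x_0$ is monotone and $b_2=0$ near $x_0$.}
Take $m=p(z)$. On $B_{2R}$ we have $1/p-1/m=1/r_1-1/m^*=O(R)$ and $1/q-1/m\le-c$. Combining \eqref{PI} with \eqref{ball} and \eqref{gain}--\eqref{W}, we obtain
\[
T^{-\delta}\le C(T^{-\mu}+T^{\eta-\alpha}).
\]
If the data are not autonomous, this contradicts $\mu>\delta$ and \eqref{par}. If they are autonomous, then $p\equiv m$ and $W\le CR\phi a|\nabla u|^q$. This is absorbed by the negative $q$-term in \eqref{PI}. We get $T^{-\delta}\le CT^{-\mu}$, again a contradiction.

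\smallskip\noindent\emph{Case 2: $a(x_0)>0$ and $b_2\not\equiv0$.}
Take $m=q(z)$, and write
\[
G-\frac{gu}{m^*}=\sum_{i=1}^2b_i\Big(G_i-\frac{g_iu}{r_i}\Big)+\sum_{i=1}^2\Big(\frac1{r_i}-\frac1{m^*}\Big)b_ig_iu.
\]
In the last sum, the term $i=1$ is at least $-C$ by \eqref{g1}, and the term $i=2$ is $O(R)(1+\cG(x,|u|))$. Hence the left side of \eqref{PI} is at least $cT^{-\delta}-CE-CR$.

The $p$-term on the right now has the unfavorable sign. Comparing $|\nabla u|^q$ with $|u|^{q^*}$, we see that
\[
|\nabla u|^p\le|u|^{-\frac{N(q-p)}{N-q}}\big(|\nabla u|^q+|u|^{q^*}\big)\le C2^{-j\kappa}\big(H+\cG(x,|u|)\big)\quad\text{on }L_j\cap B_{2R}.
\]
By \eqref{low} and \eqref{layer1}--\eqref{decay},
\[
\int_{B_{2R}}|\nabla u|^p\dx\le CE+C\sum_{j\ge j_0}2^{-j\kappa}\min\{1,2^jT^{\eta-1}\}\le CE+CJT^{\eta-\kappa}.
\]
Therefore
\[
T^{-\delta}\le C(T^{-\mu}+T^{2\eta-\kappa}+T^{\eta-\alpha}).
\]
If the data are autonomous, then $a$ is constant, $W=0$, and the last term is absent. In either situation we contradict \eqref{par}.

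\smallskip\noindent\emph{Case 3: the remaining points.}
By $(\cH_\Gamma)$ and $(\mathcal D)$, the point $x_0$ has property (b) and $\delta<1/N$. Thus $\mu=1-5\eta$ and $t_0\approx T^{3\eta}$. We work near $x_0$, where $a$ is the only coefficient that depends on $x$. Put $K_1:=(Kq^*+1)(N-q)/q$, and fix $\varepsilon\in(0,\eta_1]$ with $\varepsilon K_1\le\eta$. By flatness, $a^\varepsilon$ is Lipschitz near $x_0$, and $a$ is $C^1$ there with $|\nabla a|\le Ca^{1-\varepsilon}$. With $R_1:=T^{-2\eta}$, we have
\begin{equation}\label{aeps}
|a^\varepsilon-a(z)^\varepsilon|\le CR_1\le\tfrac12T^{-\varepsilon K_1}\quad\text{on }B_{R_1}.
\end{equation}
For both choices of $r$ in Lemma~\ref{isolate}, \eqref{par} gives $R/R_1\to0$.

\smallskip\noindent\emph{Case 3a: $a(z)\le T^{-K_1}$ along a subsequence.}
Take $\mathbf v=0$ and $m=p$. Proposition~\ref{known}(i) gives $\nabla u\in L^q(B_{2R})$, so \eqref{adm} holds. By \eqref{aeps}, $a\le CT^{-K_1}$ on $B_{2R}$. Hence
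\[
b_2+|\nabla b_2|\le Ca^{\frac q{N-q}}\le CT^{-Kq^*-1}.
\]
Since $\|u\|_\infty\le T^K$, all terms of \eqref{PI} that contain $b_2$ or $\nabla b_2$ are $O(T^{-1})$. The rest of $W$ is at most
\[
CRa^{1-\varepsilon}|\nabla u|^q\le CRH^{1+\varepsilon(q/p-1)}\le CR(1+H)^{1+\eta_1}.
\]
As in Case 1, we get $T^{-\delta}\le C(T^{-\mu}+T^{\eta-\alpha})$, a contradiction.

\smallskip\noindent\emph{Case 3b: $a(z)>T^{-K_1}$.}
By \eqref{aeps} and flatness, $a>0$ on $B_{R_1}$, and there
\begin{equation}\label{loga}
|\nabla\log a|+|D^2\log a|\le CT^\eta,\qquad|a/a(z)-1|\le CT^{-\eta}.
\end{equation}
We now take $r=T^{-1/N}$ in Lemma~\ref{isolate}, so that $R\approx T^{-1/N}$. We choose
\[
m=p,\qquad\kappa_0:=\frac{N(q-p)}p,\qquad\mathbf v:=\kappa_0\frac{\nabla\log a(z)}{|\nabla\log a(z)|^2}.
\]
Then $|\mathbf v|\le C$, condition \eqref{adm} holds, and $Z\cdot\nabla\log a=\kappa_0+O(RT^\eta)$ on $B_{2R}$. Moreover,
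\[
W=\phi\,(Z\cdot\nabla\log a)\Big(\frac1qa|\nabla u|^q-\frac{q^*}qb_2G_2\Big).
\]
The constant $\kappa_0$ satisfies
\[
N\Big(\frac1q-\frac1p\Big)+\frac{\kappa_0}q=0,\qquad N+\kappa_0\frac{q^*}q=\frac{Nq^*}{p^*}.
\]
So the gradient terms in \eqref{PI} cancel, up to $O(RT^\eta)$. With \eqref{ball} and \eqref{gain} we are left with
\begin{equation}\label{mixed}
cT^{-\delta}-CR^N\le\frac N{p^*}\sum_{i=1}^2\int_\Omega\phi\,b_i(r_iG_i-g_iu)\dx\le CRT^\eta+C\cT.
\end{equation}

Since $|\mathbf v|/R$ is large, $\cT$ needs a finer estimate than before. Let $\bar u:=\min\{|u|,t_0\}\sgn u$ and $\Phi(d):=\int_{B_d}\cH(z,|\nabla\bar u|)\dx$. We claim that
\begin{equation}\label{morrey}
\Phi(d)\le CT^{(2N+4q^*)\eta}d^{N-\eta}\qquad\text{for }T^{-1/N}\le d\le R_1.
\end{equation}
Fix such a $d$. Let $v$ minimize $\int_{B_d}\cA(z,\nabla v)\dx$ in $\bar u+W_0^{1,q}(B_d)$. Then $|v|\le t_0$ and $\int_{B_d}\cH(z,|\nabla v|)\dx\le C\Phi(d)$. Put $\varphi:=\bar u-v$, extended by zero, and $\chi_l:=\min\{1,l(|u|-t_0)_+\}$. Testing with $\chi_l\sgn u$ gives
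\[
l\int_{\{t_0<|u|<t_0+1/l\}}H\dx\le\int_{\{|u|>t_0\}}|g|\dx.
\]
Now test with $(1-\chi_l)\varphi$ and let $l\to\infty$. Using \eqref{layer1} and $\sigma_{j_0}\le CT^{4\eta-1}$, we get
\begin{align*}
\Big|\int_{B_d}A(x,\nabla\bar u)\cdot\nabla\varphi\dx\Big|&\le2t_0\Big(\int_{B_d\cap\{|u|\le t_0\}}|g|\dx+\int_{\{|u|>t_0\}}|g|\dx\Big)\\
&\le C(t_0^{q^*}d^N+\sigma_{j_0})\le CT^{4q^*\eta}d^N.
\end{align*}
Together with \eqref{loga} and the equation for $v$, this yields
\[
\int_{B_d}\big(A(z,\nabla\bar u)-A(z,\nabla v)\big)\cdot\nabla\varphi\dx\le CT^{-\eta}\Phi(d)+CT^{4q^*\eta}d^N.
\]
By considering $|\xi|\le2|\xi'|$ and $|\xi|>2|\xi'|$ separately, one checks that
\[
\cH(z,|\xi|)\le C\cH(z,|\xi'|)+C\big(A(z,\xi)-A(z,\xi')\big)\cdot(\xi-\xi').
\]
Hence Proposition~\ref{known}(ii) gives, for $0<s\le1/2$,
\[
\Phi(sd)\le C_3(s^N+T^{-\eta})\Phi(d)+CT^{4q^*\eta}d^N.
\]
Fix $s$ with $2C_3s^\eta\le1$. For large $T$ the first coefficient is at most $s^{N-\eta}$. Iteration from $d=R_1$, where $\Phi\le C$, proves \eqref{morrey}.

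On $B_{2R}\setminus B_R$ we have $u=\bar u$, and $|A(x,\nabla u)|\le C(1+H)$. As $N\ge2$, estimate \eqref{morrey} gives
\[
\cT\le\frac CR\big(t_0\Phi(2R)+t_0^{q^*}R^N\big)\le CT^{K_0\eta}R^{N-1}\le CT^{K_0\eta-1/N}.
\]
Now \eqref{mixed} implies $T^{-\delta}\le CT^{K_0\eta-1/N}$, which contradicts \eqref{par}.

\smallskip
The $L^\infty$ bound is proved. The right sides of \eqref{Pn} are therefore uniformly bounded. If solutions $u_k$ from the set converge weakly to $u$ in $X$, they converge in $L^1(\Omega)$. Testing with $u_k-u$ and using the $(S_+)$ property gives $u_k\to u$ in $X$.
\end{proof}

\section{Proofs of Multiplicity Results}\label{S5}

\subsection{The truncated functionals}
Assume the hypotheses of Theorem~\ref{T2}, and fix $\theta,\lambda_0>0$. Choose $\delta_1\in(0,\delta_0)$ and $\beta$ with $\gamma q^+<\beta<r_1^--\delta_1$. For finite $n\ge1$, let $\widehat h_n$ be the primitive of $h_n$, and let $I_n$ be the functional $I$ with $\widehat h_n$ in place of $\widehat B$. It is even and of class $C^1$. In this subsection, constants do not depend on $n$ or on $\lambda\in(0,\lambda_0]$ unless we indicate it.

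The function $\widehat h_n(x,\cdot)$ is even and convex. For every $\varepsilon>0$,
\begin{equation}\label{hn}
(r_1^--\delta_1)\widehat h_n\le th_n\le r_2^+\widehat h_n,\qquad|tf|+|F|\le\varepsilon\widehat h_n+C_\varepsilon,\qquad\widehat h_n\le\varepsilon\cG(x,|t|)+C_{\varepsilon,n}.
\end{equation}
The first two estimates and $(\mathcal M)$ give
\begin{equation}\label{AR}
I_n(u)-\frac1\beta\langle I_n'(u),u\rangle\ge\Big(\frac1\gamma-\frac{q^+}\beta\Big)M(\cJ(u))\cJ(u)-C\ge c\|u\|^{p^-}-C.
\end{equation}
So a Palais--Smale sequence $(u_k)$ of $I_n$ is bounded. We may assume that $u_k\to u$ weakly and a.e. By \eqref{hn} and Vitali's convergence theorem,
\[
\int_\Omega\big[\lambda f(x,u_k)+\theta h_n(x,u_k)\big](u_k-u)\dx\to0.
\]
The $(S_+)$ property then shows that $I_n$ satisfies the Palais--Smale condition.

The usual lower bounds for minimax values use a compact embedding and are not uniform in $n$. The next lemma replaces them.

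\begin{lemma}\label{gap}
For every $\Lambda>0$ there is $\Theta>\Lambda$ such that $I_n$ has a critical value in $[\Lambda,\Theta]$ for all finite $n\ge1$ and all $\lambda\in(0,\lambda_0]$.
\end{lemma}

\begin{proof}
Define the seminorm $|u|_n:=\inf\{s>0:\int_\Omega\widehat h_n(x,u/s)\dx\le1\}$. Let $D\Subset\Omega$ be a ball on which $b_1+b_2\ge c>0$. Then
\begin{equation}\label{semi}
c\|u\|_{L^1(D)}\le|u|_n\le C\|u\|,\qquad|u|_n\le C_4\|u\|_\infty,
\end{equation}
with $C_4\ge1$. By \eqref{hn} and $(\mathcal M)$,
\begin{align}
I_n(u)&\le C(1+\|u\|^{\gamma q^+})-c|u|_n^\beta&&\text{for all }u\in X,\label{up}\\
I_n(u)&\ge c\|u\|^{p^-}-C_5&&\text{if }|u|_n\le1.\label{down}
\end{align}
Fix $\tau$, independent of $n$, so large that the right side of \eqref{down} exceeds $\Lambda$ for $\|u\|=\tau$ and that the sets
\[
\Sigma_n:=\{u\in X:\ \|u\|\le\tau,\ |u|_n\ge1\}
\]
are not empty.

Put $s_0:=1/(2C_4)$. Choose a rapidly oscillating $\psi\in C_c^\infty(D)$ with $|\psi|\le1$ and $s_0\|\psi\|>\tau$. The restrictions to $D$ of the functions $v+s\psi$, with $\|v\|\le\tau$ and $s_0\le|s|\le1$, form a compact subset of $L^1(D)$. It does not contain $0$, since $v=-s\psi$ on $D$ would force $\|v\|>\tau$. Also, $|v+s\psi|_n\ge1/2$ if $v\in\Sigma_n$ and $|s|\le s_0$. By \eqref{semi}, there is $c_0>0$ with
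\begin{equation}\label{away}
|v+s\psi|_n\ge c_0\quad\text{if }\ \|v\|\le\tau,\ |s|=1,\quad\text{or if }\ v\in\Sigma_n,\ |s|\le1.
\end{equation}
By \eqref{up} and $\beta>\gamma q^+$, we can fix $S$ such that $I_n(S(v+s\psi))<-C_5$ for all pairs $(v,s)$ in \eqref{away}. We then fix $\Theta>\Lambda$ such that $I_n(S(v+s\psi))\le\Theta$ whenever $\|v\|\le\tau$ and $|s|\le1$. Neither $S$ nor $\Theta$ depends on $n$ or $\lambda$.

Now fix $n$ and $\lambda$. Call an integer $k\ge1$ \emph{admissible} if there are a bounded symmetric open set $\cO\subset\R^k$ containing $0$ and an odd continuous map $\varphi:\overline\cO\to X$ with $\|\varphi\|\le\tau$ and $\varphi(\partial\cO)\subset\Sigma_n$. Since $\Sigma_n\ne\emptyset$, the integer $1$ is admissible. By \eqref{hn}, $|\cdot|_n$ is weakly sequentially continuous, so $\Sigma_n$ is weakly compact. As $0\notin\Sigma_n$, there are finitely many elements of $X^*$ without a common zero on $\Sigma_n$. By the Borsuk--Ulam theorem, their number bounds all admissible integers. Let $k$ be the largest admissible integer, with corresponding $\cO$ and $\varphi$.

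Suppose that $I_n$ has no critical value in $[\Lambda,\Theta]$. Finitely many applications of the deformation theorem \cite[Theorem A.4]{Rab} give an odd continuous map $\chi:X\to X$ with
\[
I_n\circ\chi\le I_n,\qquad\chi(\{I_n\le\Theta\})\subset\{I_n\le\Lambda\}.
\]
On $\overline\cO\times[-1,1]$ define $\widetilde\varphi(y,s):=\chi\big(S(\varphi(y)+s\psi)\big)$, and put
\[
\widetilde\cO:=\{(y,s)\in\cO\times(-1,1):\ \|\widetilde\varphi(y,s)\|<\tau\}.
\]
This is a bounded symmetric open neighborhood of $0$ in $\R^{k+1}$. Consider a point of $\partial\widetilde\cO$. If it lies on the boundary of $\cO\times(-1,1)$, then $I_n(\widetilde\varphi)<-C_5$ there. Otherwise $\|\widetilde\varphi\|=\tau$ and $I_n(\widetilde\varphi)\le\Lambda$. In both cases \eqref{down} forces $|\widetilde\varphi|_n>1$. Hence $k+1$ is admissible, a contradiction.
\end{proof}

\subsection{Proofs of the main statements}

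\begin{proof}[\textbf{Proof of Theorem~\ref{T2}}]
Let $\Theta$ be as in Lemma~\ref{gap}, and fix $\lambda\in(0,\lambda_0]$. For each $n$ let $u_n$ be a critical point of $I_n$ with $\Lambda\le I_n(u_n)\le\Theta$. By \eqref{AR}, $(u_n)$ is bounded in $X$. Thus the numbers $M_n:=M(\cJ(u_n))$ stay in a compact subset of $(0,\infty)$.

The function $u_n$ solves \eqref{Pn} with parameters $\lambda/M_n$ and $\theta/M_n$. By Theorem~\ref{T1}, $(u_n)$ is bounded in $L^\infty(\Omega)$. For large $n$ we therefore have $|u_n|\le n$. Then $u_n$ solves \eqref{P}, and $I(u_n)=I_n(u_n)\in[\Lambda,\Theta]$. Since $\Lambda$ is arbitrary, both assertions follow.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{C}}]
We take $M\equiv1$. For (i), let $c_1=c_2=1$ and $f_i=|t|^{r_i-\delta-2}t$; here $r_i-\delta>1$ because $\delta<1/N$. For (ii), let $c_1=1$, $c_2=0$, $f_1=|t|^{s-2}t$ and $\delta=p^*-s$. These data are autonomous. For (iv), make the same choices with $\delta=(p^*-s)^+$, $a\equiv0$ and $q=p+\varepsilon$ for a small $\varepsilon>0$. When $b_i\equiv0$, the function $f_i$ plays no role.

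For (iii), let $a\equiv1$, $c_1=0$, $c_2=1$, $f_2=|t|^{s-2}t$ and $\delta=q^*-s$. The data are autonomous, $\Gamma=\emptyset$, and $(\mathcal D)$ holds. In the absence of flat points, the conditions $q/p<1+1/N$ and $\gamma q^+<r_1^-$ were used only for the embedding of $X$ and \eqref{sob}, for Lemma~\ref{A1}, and for the choice of $\beta$ in this section. Here $X=W_0^{1,q}(\Omega)$, and the Sobolev inequalities for $p$ and $q$ give \eqref{sob} with $1+\vartheta=N/(N-p)$. Lemma~\ref{A1} is trivial. Since $b_1=0$, we may replace $r_1^-$ by $q^*$ in \eqref{hn} and choose $q<\beta<q^*-\delta_1$. So the proof works for all $1<p<q<N$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{sharp}}]
Let the ball be centered at the origin, and let $u$ solve \eqref{pq}. The argument for \eqref{tail} uses only the growth of the right side, so $u$ is bounded. Put $P:=\int_\Omega|\nabla u|^p\dx$ and $Q:=\int_\Omega|\nabla u|^q\dx$. Applying \eqref{convex} to $u_\tau(x):=u(x/(1-\tau))$ gives
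\[
\frac P{p^*}+\frac Q{q^*}\le\frac\lambda s\int_\Omega|u|^s\dx+\frac\theta{q^*}\int_\Omega|u|^{q^*}\dx.
\]
Hence $P+Q\le NI(u)\le N\Theta$. Subtracting the identity obtained by testing \eqref{pq} with $u/q^*$, we also get
\[
\Big(\frac1p-\frac1q\Big)P\le\lambda\Big(\frac1s-\frac1{q^*}\Big)\int_\Omega|u|^s\dx.
\]
The assumption on $s$ means that $0\le(s-p)N/p\le q^*$. By the H\"older and Sobolev inequalities,
\[
\int_\Omega|u|^s\dx\le\|u\|_{L^{p^*}}^p\Big(\int_\Omega|u|^{\frac{(s-p)N}p}\dx\Big)^{p/N}\le C_\Theta P.
\]
For small $\lambda$ it follows that $P=0$, and so $u=0$.
\end{proof}

\end{document}
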